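\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Duality and the onset of murmurations]{Low-lying zeros of elliptic curve $L$-functions:\\ Duality and the onset of murmurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
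We study the quadratic twists $E_d$, $|d|\asymp X$, of an elliptic curve $E/\Q$ at primes just beyond $X$. Let $E$ have odd square-free conductor $N$. Assuming the Riemann Hypothesis for the twists, we prove that the root number of $E_d$ correlates with $a_p(E_d)$ in this range: on logarithmic average, their product is $\sqrt{Np}/(2\pi|d|)$. This is the initial rise of the murmuration predicted by the Ratios Conjecture. We deduce it from the recent proof of Goldfeld's conjecture, through a duality between small and large support. The same duality shows that the Ratios Conjecture's prediction for the $1$-level density of all twists, for any one support larger than $\frac12$, implies both the Riemann Hypothesis for every twist and the Keating--Snaith conjecture for the central values.
\end{abstract}

\maketitle

\section{Introduction}

According to Katz and Sarnak \cite{KS}, the low-lying zeros of the even and of the odd quadratic twists of an elliptic curve follow two different laws. The two $1$-level densities agree on test functions whose Fourier transforms are supported in $(-1,1)$, which is the range that the Riemann Hypothesis allows one to treat \cite{HB}. The root number is therefore absent from the known asymptotic formulas.

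It is, however, clearly visible in numerical data. He, Lee, Oliver and Pozdnyakov \cite{HLOP} discovered that it correlates with the traces of Frobenius, a phenomenon they called murmuration. Murmurations have since been established for modular forms by Zubrilina \cite{Z} and for Dirichlet characters by Lee, Oliver and Pozdnyakov \cite{LOP}; see also \cite{MQ}. For elliptic curves ordered by height, Sawin and Sutherland \cite{SS} proved a variant with integers free of small prime factors in place of primes. For quadratic twists, Cowan \cite{Co} derived murmurations from the Ratios Conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ}.

In this paper we prove such a correlation over primes without the Ratios Conjecture. We work at the point where the unconditional results of Fiorilli, Parks and S\"odergren \cite{FPS} stop, and we also determine what lies behind that barrier.

Fix an elliptic curve $E/\Q$ of conductor $N$. For a nonzero integer $d$, let $d_0$ be its square-free part and let $E_d\cong E_{d_0}$ be the corresponding quadratic twist. We normalize
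\[
L(s,E_d)=\prod_p\Big(1-\frac{\alpha_d(p)}{p^s}\Big)^{-1}\Big(1-\frac{\beta_d(p)}{p^s}\Big)^{-1}
\]
so that the central point is $s=\frac12$. Thus $\lambda_d(p):=\alpha_d(p)+\beta_d(p)=a_p(E_d)/\sqrt p$. We omit the index when $d=1$. For $p\nmid 2N$, the parameters of $E_d$ are those of $E$ multiplied by $(\frac{d_0}p)$. We write $\epsilon_d$ for the root number, $r_d$ for the analytic rank, and $\frac12+i\gamma_d$ for the nontrivial zeros. Let $\Theta_E\in[\frac12,1]$ be the supremum of the real parts of the zeros of all the functions $L(s,E_d)$.

\begin{hypothesis}[ECRH for the twists of $E$]
We have $\Theta_E=\frac12$.
\end{hypothesis}

As in \cite{FPS}, we allow repetitions in our families: sums over $d$ and $k$ run over nonzero integers, square-free or not. We use the transforms
\[
\widehat f(\xi):=\int_\R f(x)e^{-2\pi i\xi x}\,dx,\qquad \M f(s):=\int_0^\infty f(x)x^{s-1}\,dx.
\]
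The correlation between root numbers and traces of Frobenius is measured by
\begin{equation}\label{defB}
\B(X,P):=\sum_{(d,N)=1}\epsilon_d\, w\Big(\frac dX\Big)\sum_p\frac{a_p(E_d)\log p}{p}\,V\Big(\frac pP\Big).
\end{equation}
We keep the ratio $y=P/X$ constant and take a logarithmic average, as one does in the study of Chebyshev's bias \cite{RuS}. For a smooth function $h$ supported in $[1,2]$ with integral $1$, we put
\[
\overline\B(y;T):=\int_0^\infty\frac{\B(P/y,P)}{\sqrt P}\,h\Big(\frac{\log P}T\Big)\frac{dP}{TP}.
\]

\begin{theorem}\label{main}
Fix $\varepsilon>0$. Suppose that $N$ is odd and square-free, and assume ECRH. Let $w\in C_c^\infty(\R\setminus\{0\})$ be even and let $V\in C_c^\infty(0,\infty)$. Then, as $y,T\to\infty$ with $y\le T^{4-\varepsilon}$, we have
\begin{equation}\label{maineq}
\overline\B(y;T)=\frac{\varphi(N)}{\pi\sqrt N}\,\M w(0)\,\M V(\tfrac12)+o(1).
\end{equation}
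\end{theorem}

The main term is what one obtains on replacing $\epsilon_da_p(E_d)$ in \eqref{defB} by
\[
\frac{\sqrt{Np}}{2\pi|d|}.
\]
In Appendix \ref{appendix} we check that this is the leading term, for $p=o(X^2)$, of the murmuration predicted by the Ratios Conjecture. In the range of Theorem \ref{main} it is smaller than the error term of that conjecture.

The proof uses Poisson summation to turn \eqref{defB} into a sum over the twists $E_k$ with $|k|\ll y$. For these curves the primes $p\asymp P$ are so large that they detect the rank. We then apply Goldfeld's density conjecture \cite{Go}, which was proved in the recent preprint \cite{OA} following work of Smith \cite{Sm}; see also \cite{BT}. We use it as a black box (Theorem \ref{goldfeld}).

\begin{remark}
Theorem \ref{main} concerns primes up to $X(\log X)^{4-\varepsilon}$. We do not reach the scale $p\asymp X^2$ on which the murmuration oscillates. Both the repetitions and the logarithmic average are essential to the proof.
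\end{remark}

We turn to the low-lying zeros. From now on in this section, $w$ is an even nonnegative Schwartz function which is not identically zero, and $\phi$ is a real even Schwartz function with $\widehat\phi$ compactly supported. For a square-free divisor $q$ of $N$, put $L:=\log(NX^2/(2\pi e)^2)$ and
\[
\D_q(\phi;X):=\frac1{W_q(X)}\sum_{(d,q)=1}w\Big(\frac dX\Big)\sum_{\gamma_d}\phi\Big(\gamma_d\frac L{2\pi}\Big),\qquad W_q(X):=\sum_{(d,q)=1}w\Big(\frac dX\Big).
\]
For $q=1$ this is the family of all twists. When $q$ is the radical of $N$ it is the family of \cite{FPS}. The explicit formula expresses $\D_q(\phi;X)$ as a main term, which tends to the Katz--Sarnak limit $\widehat\phi(0)+\frac12\phi(0)$, plus the contribution of the odd prime powers,
\begin{equation}\label{defR}
R_q(\phi;X):=-\frac2{LW_q(X)}\sum_{\substack{p\nmid2N\\ m\text{ odd}}}\frac{(\alpha(p)^m+\beta(p)^m)\log p}{p^{m/2}}\,\widehat\phi\Big(\frac{m\log p}L\Big)\sum_{(d,q)=1}w\Big(\frac dX\Big)\leg{d_0}p.
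\end{equation}
The root numbers average to zero in these families, so the Ratios Conjecture's prediction (cf.\ \cite[Appendix A]{FPS}) is that
\begin{equation}\label{ratios}
R_q(\phi;X)\ll_\varepsilon X^{-1/2+\varepsilon}.
\end{equation}
Suppose that $\supp\widehat\phi\subset(-\sigma,\sigma)$. For their family, Fiorilli, Parks and S\"odergren proved an unconditional bound which is sharper than \eqref{ratios} when $\sigma<\frac12$. For $\frac12\le\sigma<1$ they obtained $O_\varepsilon(X^{\sigma-1+\varepsilon})$ under ECRH. Our next theorem shows that neither the restriction on $\sigma$ in the first result nor the hypothesis in the second can be removed.

\begin{theorem}\label{second}
Let $\sigma>\frac12$ and $\theta\in\R$. Suppose that $R_q(\phi;X)\ll X^{\theta-1}$ for all $w$ and all $\phi$ with $\supp\widehat\phi\subset(-\sigma,\sigma)$. Then $\theta\ge\Theta_E$, and in particular $\theta\geq\frac12$. Conversely, for all such $w$ and $\phi$ we have
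\[
R_q(\phi;X)\ll_\varepsilon X^{2\sigma\Theta_E-1+\varepsilon}.
\]
\end{theorem}

Thus the exponent $\sigma-1$ is admissible for all $\sigma\in(\frac12,1)$ if and only if ECRH holds. To see what an improvement of this exponent would mean, we localize it. For $u>\frac12$, let $\vartheta(u)$ be the infimum of the numbers $\vartheta\ge-\frac12$ with the following property: there is an open interval $I\ni u$ such that $R_1(\phi;X)\ll X^\vartheta$ for all $w$ and all $\phi$ with $\supp\widehat\phi\subset I\cup(-I)$. We also put
\[
u^*:=\frac u{2u-1}.
\]
This involution exchanges $(\frac12,1)$ and $(1,\infty)$.

\begin{theorem}\label{third}
For every $u>\frac12$ we have, unconditionally,
\[
\vartheta(u)+\tfrac12=(2u-1)\big(\vartheta(u^*)+\tfrac12\big).
\]
In particular, $\vartheta(u)<0$ if and only if $\vartheta(u^*)<u^*-1$.
\end{theorem}

Improving on the exponent $\sigma-1$ at a point of $(\frac12,1)$ is therefore the same problem as proving the Katz--Sarnak prediction, with a power saving, at a point of $(1,\infty)$. We do not solve this problem. The duality does show that \eqref{ratios} has strong consequences as soon as the support exceeds $\frac12$. Let $\mathcal E(X)$ be the set of fundamental discriminants $d$ with $|d|\le X$, $(d,2N)=1$ and $\epsilon_d=1$.

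\begin{theorem}\label{fourth}
Let $\frac12<\sigma<1$. Suppose that \eqref{ratios} holds with $q=1$, for all $w$ and all $\phi$ with $\supp\widehat\phi\subset(-\sigma,\sigma)$. Then the following hold.
\begin{enumerate}
\item[(i)] ECRH holds for the twists of $E$.
\item[(ii)] The estimate \eqref{ratios} holds with $q=1$ whenever $\widehat\phi$ is supported in $|u|>\sigma^*$.
\item[(iii)] The Keating--Snaith conjecture \cite{KeS} holds: as $d$ runs over $\mathcal E(X)$ and $X\to\infty$, the quantity
\[
\frac{\log L(\frac12,E_d)+\frac12\log\log X}{\sqrt{\log\log X}}
\]
converges in distribution to a standard normal variable.
\end{enumerate}
For \textup{(iii)} it is enough to assume ECRH and that $\vartheta(u)<u-1$ for all $u\in(\frac12,\sigma)$.
\end{theorem}

\begin{remark}
The symmetry behind these results is Poisson summation for the Jacobi symbol. It was used in \cite{CFS,HB,FPS}, and it appears as a functional equation of multiple Dirichlet series in the work of \v Cech \cite{Ce} and of Gao and Zhao \cite{GZh}. Our contribution is to carry information about ranks and zeros across it. The passage from low-lying zeros to the distribution of central values is due to Radziwi\l\l\ and Soundararajan \cite{RS2}.
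\end{remark}

\section{Preliminaries}

Implied constants may depend on $E$, on $\varepsilon$ and on the test functions, unless the dependence is displayed.

\subsection{Weighted character sums}

If $N$ is odd and $(d,N)=1$, then by \cite[Prop.\ 14.20]{IK} we have
\begin{equation}\label{sign}
\epsilon_d=\epsilon_1\sgn(d)\leg dN.
\end{equation}
Let $c_q(k)$ denote the Ramanujan sum. It never vanishes, since $q$ is square-free.

\begin{lemma}\label{poisson}
Let $p\nmid2N$ be prime.

\textup{(i)} For every even Schwartz function $w$,
\[
\sum_{(d,q)=1}\leg dpw\Big(\frac dX\Big)=\frac X{q\sqrt p}\sum_kc_q(k)\leg{kq}p\widehat w\Big(\frac{kX}{qp}\Big).
\]

\textup{(ii)} Let $N$ and $w$ be as in Theorem \ref{main}, and put $w^\sharp(\xi):=\int_0^\infty w(x)\sin(2\pi\xi x)\,dx$. Then $w^\sharp$ is a Schwartz function, and
\[
\sum_{(d,N)=1}\epsilon_d\leg dpw\Big(\frac dX\Big)=\frac{2X}{\sqrt{Np}}\sum_{(k,N)=1}\epsilon_k\leg kpw^\sharp\Big(\frac{|k|X}{Np}\Big).
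\]
\end{lemma}

\begin{proof}
Let $n>1$ be odd and square-free, and let $v$ be a Schwartz function. Poisson summation and the evaluation of the Gauss sum give
\begin{equation}\label{basicpoisson}
\sum_d\leg dnv\Big(\frac dX\Big)=\frac{\iota_nX}{\sqrt n}\sum_k\leg kn\widehat v\Big(\frac{kX}n\Big),
\end{equation}
where $\iota_n=1$ if $n\equiv1\bmod4$ and $\iota_n=i$ if $n\equiv3\bmod4$.

In (i), both sides vanish by parity when $p\equiv3\bmod4$. Otherwise, M\"obius inversion and \eqref{basicpoisson} transform the left-hand side into
\[
\frac X{\sqrt p}\sum_{\ell\mid q}\frac{\mu(\ell)}\ell\sum_{t\in\Z}\leg{\ell t}p\widehat w\Big(\frac{tX}{\ell p}\Big).
\]
Put $k=tq/\ell$. Then $(\frac{\ell t}p)=(\frac{kq}p)$, and the sum of $\mu(\ell)/\ell$ over those $\ell\mid q$ for which $q/\ell$ divides $k$ is $c_q(k)/q$.

For (ii), use \eqref{sign} and take $n=Np$ and $v(x)=\sgn(x)w(x)$ in \eqref{basicpoisson}. The function $v$ is smooth and odd, and $\widehat v=-2iw^\sharp$. Both sides of (ii) vanish when $n\equiv1\bmod4$. When $n\equiv3\bmod 4$ we have $-2i\iota_n=2$, and a second application of \eqref{sign} gives the result.
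\end{proof}

\begin{lemma}\label{squares}
Let $c(d)$ be the indicator function of $(d,q)=1$ or, in the situation of Lemma \ref{poisson}\textup{(ii)}, the function $\epsilon_d\mathbf 1_{(d,N)=1}$. For $X\ge2$ and $p\nmid2N$ we have
\[
\sum_dc(d)w\Big(\frac dX\Big)\leg{d_0}p\ll\sqrt p\,\log p\,\log X.
\]
Moreover,
\[
\sum_{p\nmid2N}\frac{\log p}{\sqrt p}\,\bigg|\sum_dc(d)w\Big(\frac dX\Big)\Big(\leg{d_0}p-\leg dp\Big)\bigg|\ll X^{2/5+\varepsilon}.
\]
\end{lemma}

\begin{proof}
Since $c(dp^2)=c(d)$, the first sum equals
\[
\sum_{j\ge0}\sum_dc(d)\,w\Big(\frac{dp^{2j}}X\Big)\leg dp.
\]
By the trivial bound and the P\'olya--Vinogradov inequality, the inner sum is $\ll\min(Xp^{-2j},\sqrt p\log p)$. This proves the first estimate. The terms with $j\ge1$ add up to $\ll\min(Xp^{-2},\sqrt p\log p\log X)$, and the second estimate follows on splitting the primes at $X^{2/5}$.
\end{proof}

\subsection{The explicit formula}

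Let $\Phi$ be even, compactly supported and smooth on $[0,\infty)$, and put $\check\Phi(z):=\int_\R\Phi(x)e^{izx}dx$. We use the explicit formula in Mestre's form \cite{Me}:
\begin{multline}\label{explicit}
\sum_{\gamma_d}\check\Phi(\gamma_d)=\Phi(0)\log\frac{N_{E_d}}{4\pi^2}-2\int_0^\infty\Big(\frac{\Phi(x)}{e^x-1}-\Phi(0)\frac{e^{-x}}x\Big)dx\\
-2\sum_{p,m}\frac{(\alpha_d(p)^m+\beta_d(p)^m)\log p}{p^{m/2}}\,\Phi(m\log p).
\end{multline}
Here $N_{E_d}\ll d^2$ is the conductor of $E_d$. We also need the standard bound $\sum_{\gamma_d}(1+|\gamma_d|^2)^{-1}\ll\log(2|d|)$ and the Rankin--Selberg estimate
\begin{equation}\label{mertens}
\sum_{p\le x}\frac{(\alpha(p)^2+\beta(p)^2)\log p}p=-\log x+O(1).
\end{equation}

\begin{lemma}\label{primesum}
Let $G$ be smooth and supported in $[\frac14,4]$. For $k\ne0$ and $P\ge1$ we have
\[
\sum_{p\nmid2N}\lambda(p)\leg kp(\log p)\,G\Big(\frac pP\Big)\ll\|G\|_{C^2}\,P^{\Theta_E}\log(2|k|).
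\]
\end{lemma}

\begin{proof}
We may assume that $P\ge8$. Take $\Phi(x)=e^{|x|/2}G(e^{|x|}/P)$ in \eqref{explicit}. Then $\check\Phi(\gamma_k)\ll\|G\|_{C^2}P^{\Theta_E}(1+|\gamma_k|^2)^{-1}$. The integral, the higher prime powers and the primes dividing $2Nk$ contribute $\ll\|G\|_\infty(P^{1/2}+\log(2|k|))$.
\end{proof}

In the rest of this section we assume ECRH. For $U\ge1$ we put
\[
Z_k(U):=\sum_{\gamma_k}\frac1{1+(U\gamma_k)^2},\qquad Z_k^*(U):=Z_k(U)-r_k,
\]
so that $Z_k^*$ counts only the non-central zeros. Note that
\begin{equation}\label{rescale}
Z_k(U)\le\max(1,U'/U)^2\,Z_k(U').
\end{equation}

\begin{lemma}\label{zerocount}
For $K\ge3$ we have $\sum_{|k|\le K}Z_k(\log K)^2\ll K$.
\end{lemma}

\begin{proof}
Choose an even nonzero $g_0\in C_c^\infty(-\frac18,\frac18)$ with $\check g_0\ge0$ on $\R$, and put $g(x)=g_0(x)e^{-|x|}$. Then $\check g$ is a positive multiple of the convolution of $\check g_0$ with $(1+t^2)^{-1}$, so $\check g(t)\gg(1+t^2)^{-1}$. Taking $\Phi(x)=g(x/\log K)/\log K$ in \eqref{explicit}, we find for $|k|\le K$ that
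\[
Z_k(\log K)\ll1+\bigg|\sum_{2<p\le K^{1/8}}b_p\leg kp\bigg|,
\]
where the coefficients $b_p\ll\log p/(\sqrt p\log K)$ do not depend on $k$. Here the higher prime powers and the primes dividing $2Nk$ have been bounded trivially. We square and sum over $k$. The diagonal contributes $\ll K\sum_p b_p^2\ll K$. Each pair $p\ne p'$ contributes $O(pp')$, and these add up to $O(K^{1/2})$.
\end{proof}

The next lemma is the familiar fact that very long prime sums detect the rank.

\begin{lemma}\label{longsum}
For $T$ large, uniformly for $k\neq0$ and for $t$ in a compact subset of $(0,\infty)$, we have
\[
\Pi_k(t):=\frac1T\sum_p\lambda(p)\leg kp\frac{\log p}{\sqrt p}\,h\Big(\frac{\log(p/t)}T\Big)=\frac12-r_k+O\Big(Z_k^*(T)+\frac{\log(2|k|)}T\Big).
\]
\end{lemma}

\begin{proof}
Take $\Phi(x)=T^{-1}h((|x|-\log t)/T)$ in \eqref{explicit}. We have $\Phi(0)=0$, $\check\Phi(0)=2$ and $\check\Phi(\gamma)\ll(1+(T\gamma)^2)^{-1}$ for real $\gamma$. Hence the sum over $p$ and $m$ in \eqref{explicit} equals $-r_k+O(Z_k^*(T)+1/T)$. In this sum, the terms with $m\ge3$ or $p\mid2Nk$ contribute $O(\log(2|k|)/T)$. Up to the same error, the terms with $m=1$ give $\Pi_k(t)$, and by \eqref{mertens} the terms with $m=2$ give $-\frac12$.
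\end{proof}

\subsection{Zeros near the central point}

The following is Goldfeld's density conjecture.

\begin{theorem}[\cite{OA}]\label{goldfeld}
For every elliptic curve $E/\Q$, the square-free integers $k$ with $r_k=0$ and those with $r_k=1$ each have density $\frac12$ among the signed square-free integers ordered by absolute value.
\end{theorem}

Summing over square factors, we see that only $o(K)$ integers $|k|\le K$ have $r_k\ge2$.

We also need to separate the non-central zeros from the central point. For this we use the discreteness of central values, an idea due to Marshall \cite{Ma}.

\begin{lemma}\label{repulsion}
Let $N$ be odd, and fix $\eta,\delta>0$. There is a set $\mathcal K\subset\Z$ of density at most $\eta$ with the following property. If $k\notin\mathcal K$, $(k,N)=1$ and $r_k\le1$, then every nonzero $\gamma_k$ satisfies $|\gamma_k|\gg_{\eta,\delta}|k|^{-1/4-\delta}$.
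\end{lemma}

\begin{proof}
Let $D$ be the discriminant of $\Q(\sqrt k)$ and put $r=r_k$. The completed function $\Lambda(s)=(\sqrt N|D|/2\pi)^{s-1/2}\Gamma(s+\frac12)L(s,E_k)$ has the Hadamard product
\[
\Lambda(\tfrac12+z)=L^{(r)}(\tfrac12,E_k)\,z^r\prod_{\gamma_k>0}\Big(1+\frac{z^2}{\gamma_k^2}\Big).
\]
At $z=\delta$ every factor of the product is at least $1$, and ECRH gives $\Lambda(\frac12+\delta)\ll|k|^{2\delta}$. Hence $\gamma_k^2\gg|L^{(r)}(\frac12,E_k)|\,|k|^{-2\delta}$ for $\gamma_k\ne0$. It remains to show that
\begin{equation}\label{lower}
|L^{(r)}(\tfrac12,E_k)|\gg|k|^{-1/2}.
\end{equation}

Suppose that $r=0$. By Birch's formula \cite[Ch.\ I, \S8]{MTT}, the number $\sqrt D\,L(\frac12,E_k)$ is an integral linear combination of modular symbols of $E$. By the Manin--Drinfeld theorem these lie in a fixed lattice in $\mathbb C$. This gives \eqref{lower}.

Now suppose that $r=1$. There are finitely many possibilities for the signs $\sgn(k)$ and $(\frac kp)$, $p\mid N$. For each possibility with $\epsilon_k=-1$, consider the square-free $D'\equiv1\bmod4$ with
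\[
\sgn(D')=-\sgn(k),\qquad\leg{D'}p=\leg kp\quad\text{for all }p\mid N.
\]
By \eqref{sign} these have $\epsilon_{D'}=1$. Those with no prime factor below $z$ have positive density, and the mean of $\sum_{p\mid D'}1/p$ over them is $O(1/z)$. By Theorem \ref{goldfeld}, we may therefore fix such a $D'$ with $r_{D'}=0$ and with $\sum_{p\mid D'}1/p$ as small as we please. Let $\mathcal K$ consist of the integers having a factor in common with one of the finitely many chosen $D'$. We can arrange that its density is at most $\eta$.

For $k\notin\mathcal K$, the field $F=\Q(\sqrt{DD'})$ is imaginary, has discriminant $DD'$, and every $p\mid N$ splits in it. Let $\chi$ be the genus character attached to this factorization of the discriminant, and let $P_\chi$ be the corresponding $\chi$-weighted sum of the conjugates of a Heegner point on $E$. The Gross--Zagier formula \cite{GZ}, in the form \cite[Thm.\ 1.1]{CST} which allows even discriminants, reads
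\[
L'(\tfrac12,E_k)\,L(\tfrac12,E_{D'})=\frac{C_E\,\widehat h(P_\chi)}{|\mathcal O_F^\times|^2\sqrt{|DD'|}},
\]
where $C_E>0$ depends only on $E$ and $\widehat h$ is the N\'eron--Tate height. The left-hand side is nonzero, so $P_\chi$ has infinite order. This point is defined over $\Q(\sqrt D,\sqrt{D'})$, a field of degree at most $4$. Northcott's theorem gives $\widehat h(P_\chi)\gg1$, and \eqref{lower} follows.
\end{proof}

\section{The prime sum in $\B(X,P)$}

Throughout this section we keep the hypotheses of Theorem \ref{main}. We first pass to the dual family.

\begin{proposition}\label{dualB}
For $T$ large and $1\le y\le T^4$ we have
\[
\overline\B(y;T)=\frac2{y\sqrt N}\int_0^\infty\frac{V(t)}{t^{3/2}}\sum_{(k,N)=1}\epsilon_k\,w^\sharp\Big(\frac{|k|}{Nyt}\Big)\Pi_k(t)\,dt+O(e^{-T/20}).
\]
\end{proposition}

\begin{proof}
Let $P=yX\ge e^T$. The primes occurring in \eqref{defB} do not divide $2N$, so $a_p(E_d)=\sqrt p\,\lambda(p)(\frac{d_0}p)$. By Lemma \ref{squares} we may replace $d_0$ by $d$ at the cost of $O(X^{2/5+\varepsilon})$. We then apply Lemma \ref{poisson}(ii). With $t=p/P$ we have $X/\sqrt{Np}=\sqrt P/(y\sqrt{Nt})$, and so
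\[
\frac{\B(X,P)}{\sqrt P}=\frac2{y\sqrt N}\sum_p\lambda(p)\frac{\log p}{\sqrt p}\,\frac{V(t)}{\sqrt t}\sum_{(k,N)=1}\epsilon_k\leg kpw^\sharp\Big(\frac{|k|}{Nyt}\Big)+O(P^{-1/20}).
\]
We integrate against $h(\log P/T)\,dP/(TP)$ and, for each $p$, substitute $P=p/t$.
\end{proof}

\begin{remark}
For fixed $y$, Proposition \ref{dualB}, Lemma \ref{longsum} and dominated convergence give
\[
\lim_{T\to\infty}\overline\B(y;T)=\frac2{y\sqrt N}\sum_{(k,N)=1}\epsilon_k\big(\tfrac12-r_k\big)\int_0^\infty\frac{V(t)}{t^{3/2}}\,w^\sharp\Big(\frac{|k|}{Nyt}\Big)dt.
\]
This formula does not use Theorem \ref{goldfeld}. It shows that the bias of the large twists at primes $p\asymp X$ is determined by the ranks of the small twists.
\end{remark}

Put
\[
\Delta_k(T):=\Big(r_k-\frac{1-\epsilon_k}2\Big)+Z_k^*(T),
\]
so that $0\le\Delta_k(T)\le Z_k(T)$. Lemma \ref{longsum} implies that
\begin{equation}\label{half}
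\epsilon_k\Pi_k(t)=\frac12+O\Big(\Delta_k(T)+\frac{\log(2|k|)}T\Big).
\end{equation}

\begin{lemma}\label{excess}
As $y,T\to\infty$ with $y\le T^{4-\varepsilon}$, we have
\[
\sum_{(k,N)=1}\Big(1+\frac{|k|}y\Big)^{-3}\Delta_k(T)=o(y).
\]
\end{lemma}

\begin{proof}
By \eqref{rescale} and Lemma \ref{zerocount} we have $\sum_{|k|\le2^jy}Z_k(T)\ll(j+1)^22^jy$ for $j\geq0$. Hence, for $A\ge2$, the terms with $|k|>Ay$ contribute $O(y/A)$. It is therefore enough to fix $A$, put $K=Ay$, and show that the sum of $\Delta_k(T)$ over $|k|\le K$, $(k,N)=1$, is $o(K)$.

Fix $\eta>0$, choose $\delta>0$ with $(4-\varepsilon)(\frac14+\delta)<1$, and let $\mathcal K$ be as in Lemma \ref{repulsion}. By Theorem \ref{goldfeld}, there are $\ll(\eta+o(1))K$ integers $|k|\le K$ with $k\in\mathcal K$ or $r_k\ge2$. Since $T\ge\log K$, Lemma \ref{zerocount} and the Cauchy--Schwarz inequality show that they contribute $\ll(\eta^{1/2}+o(1))K$.

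For the remaining $k$ we have $r_k=(1-\epsilon_k)/2$, and every nonzero $\gamma_k$ satisfies
\[
\frac{1+(\gamma_k\log K)^2}{1+(T\gamma_k)^2}\le\frac1{(T\gamma_k)^2}+\Big(\frac{\log K}T\Big)^2\ll_{\eta,\delta}\frac{K^{1/2+2\delta}}{T^2}=o(1).
\]
Thus $\Delta_k(T)\leq o(1)\,Z_k(\log K)$ uniformly in these $k$, and by Lemma \ref{zerocount} they contribute $o(K)$. Finally we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Insert \eqref{half} into Proposition \ref{dualB}. By Lemma \ref{excess} and the rapid decay of $w^\sharp$, the error terms contribute $o(1)$. For the main term, we have
\[
\frac12\sum_{(k,N)=1}w^\sharp\Big(\frac{|k|}{Nyt}\Big)=\varphi(N)\,yt\int_0^\infty w^\sharp(\xi)\,d\xi+O(1).
\]
By the Riemann--Lebesgue lemma,
\[
\int_0^\infty w^\sharp(\xi)\,d\xi=\lim_{H\to\infty}\int_0^\infty w(x)\frac{1-\cos(2\pi Hx)}{2\pi x}\,dx=\frac{\M w(0)}{2\pi}.
\]
Integrating over $t$ gives \eqref{maineq}.
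\end{proof}

\section{The prime sum in $\D_q(\phi;X)$}

In this section $N$ is arbitrary and ECRH is not assumed. For a compactly supported function $f$ and an even Schwartz function $w$, put
\[
S_q(f,w;X):=\sum_{p\nmid2N}\frac{\lambda(p)\log p}{\sqrt p}f(p)\sum_{(d,q)=1}\leg dpw\Big(\frac dX\Big).
\]
We write $S_q(V,w;X,P)$ for this sum when $f(p)=V(p/P)$. For $w$ as in the definition of $\D_q$ we have $W_q(X)\asymp X$, and so Lemma \ref{squares} gives
\begin{equation}\label{RS}
R_q(\phi;X)=-\frac2{LW_q(X)}\,S_q\Big(\widehat\phi\Big(\frac{\log(\cdot)}L\Big),w;X\Big)+O(X^{-3/5+\varepsilon}).
\end{equation}
A dyadic partition of unity writes the sum in \eqref{RS} as a sum of $O(\log X)$ terms $S_q(V_P,w;X,P)$. Here each $V_P$ is supported in $[\frac12,2]$, its derivatives are bounded independently of $P$ and $X$, and $\log P/L$ lies within $O(1/L)$ of $\supp\widehat\phi$. The next lemma goes in the opposite direction.

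\begin{lemma}\label{uniform}
Let $I\subset(0,\infty)$ be an open interval, let $J\subset I$ be a compact interval, and let $\vartheta\ge-\frac35$. Suppose that $R_q(\phi;X)\ll X^\vartheta$ for all $w$ and all $\phi$ with $\supp\widehat\phi\subset I\cup(-I)$. Then for each $\varepsilon>0$ there are an integer $A$ and a continuous seminorm $\|\cdot\|$ on the Schwartz space such that
\[
S_q(V,w;X,P)\ll\|V\|_{C^A}\|w\|\,X^{1+\vartheta+\varepsilon}.
\]
This holds uniformly for all smooth complex-valued $V$ supported in $[\frac14,4]$, all even complex-valued Schwartz functions $w$, and all large $X$ and $P$ with $\log P/(2\log X)\in J$.
\end{lemma}

\begin{proof}
Choose a compact interval $J'\subset I$ containing $J$ in its interior. Let $\mathcal F$ be the Fr\'echet space of smooth functions supported in $J'$, and let $\mathcal S$ be that of even Schwartz functions. For large $X$, consider the continuous bilinear forms
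\[
(g,w)\longmapsto X^{-1-\vartheta-\varepsilon/2}\,S_q\Big(g\Big(\frac{\log(\cdot)}L\Big),w;X\Big)
\]
on $\mathcal F\times\mathcal S$. By \eqref{RS} they are bounded in $X$ whenever $g$ is real and $w\ge0$. Every real even Schwartz function has a nonnegative even Schwartz majorant, so by linearity the forms are bounded at every point. By the Banach--Steinhaus theorem they are equicontinuous. They are therefore $\ll\|g\|_{C^A}\|w\|$ for some $A$ and some seminorm.

Now take $g(x)=V(e^{xL}/P)$. For large $X$ this function lies in $\mathcal F$, and $\|g\|_{C^A}\ll L^A\|V\|_{C^A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Lemma \ref{poisson}(i),
\begin{equation}\label{dualS}
S_q(V,w;X,P)=\frac X{q}\sum_kc_q(k)\sum_{p\nmid2N}\lambda(p)\leg{kq}p\frac{\log p}p\,V\Big(\frac pP\Big)\widehat w\Big(\frac{kX}{qp}\Big).
\end{equation}
By Lemma \ref{primesum}, this is
\[
\ll\|V\|_{C^2}\frac XP\sum_k\Big(1+\frac{|k|X}P\Big)^{-3}P^{\Theta_E}\log(2|k|)\ll\|V\|_{C^2}\,P^{\Theta_E}\log(2P).
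\]
Summing over dyadic $P\ll X^{2\sigma}$ and using \eqref{RS} proves the upper bound.

For the other assertion we may assume that $\theta\ge\frac25$. Fix $d\ne0$, and put $k_0=q|d|$ and $\eta=1/(10k_0)$. Choose an even Schwartz function $w$ such that $\widehat w(\xi)=1$ for $\big||\xi|-1\big|\le\eta$ and $\widehat w(\xi)=0$ for $\big||\xi|-1\big|\ge2\eta$. Let $G$ be smooth and supported in $[1-\frac\eta2,1+\frac\eta2]$, and take $V(t)=tG(t)$ and $P=|d|X$. Then only the terms $k=\pm k_0$ survive in \eqref{dualS}. Since $c_q(k_0)\ne0$ and $\log P/(2\log X)\to\frac12$, Lemma \ref{uniform} with $I=(0,\sigma)$ gives
\[
\sum_p\big(\lambda_d(p)+\lambda_{-d}(p)\big)(\log p)\,G\Big(\frac pP\Big)\ll_{d,G}P^{\theta+\varepsilon}.
\]
Multiply by $P^{-s-1}$ and integrate. For each $s$ we can choose $G$ with $\M G(s)\ne0$. It follows that
\[
\sum_p\big(\lambda_d(p)+\lambda_{-d}(p)\big)\frac{\log p}{p^s}
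\]
continues holomorphically to $\Re s>\theta$. Up to a function which is holomorphic in $\Re s>\frac13$, this series equals
\[
-\frac{L'}L(s,E_d)-\frac{L'}L(s,E_{-d})+2\frac{L'}L(2s,\mathrm{Sym}^2E)-2\frac{\zeta'}\zeta(2s).
\]
The last two terms are holomorphic at every $s\neq\frac12$ with $\Re s\ge\frac12$, since $\zeta(s)$ and $L(s,\mathrm{Sym}^2E)$ do not vanish for $\Re s\geq1$. The poles of the first two terms cannot cancel each other. Hence every zero $\rho\ne\frac12$ of $L(s,E_d)$ with $\Re\rho\ge\frac12$ satisfies $\Re\rho\le\theta$. Such zeros exist by the functional equation, and $d$ was arbitrary. Thus $\theta\ge\Theta_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
The function $\vartheta$ is finite by Theorem \ref{second}. Since $(2u-1)(2u^*-1)=1$, it suffices to prove that
\begin{equation}\label{oneside}
\vartheta(u)+\tfrac12\le(2u-1)\big(\vartheta(u^*)+\tfrac12\big).
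\end{equation}
Let $\vartheta>\vartheta(u^*)$. Then Lemma \ref{uniform} applies with this exponent to some compact neighbourhood $J$ of $u^*$.

Let $V$ be supported in $[\frac12,2]$, and let $P=XY$. Lemma \ref{poisson}(i) with $q=1$ gives
\[
S_1(V,w;Y,P)=\sqrt{\frac YX}\sum_{p\nmid2N}\frac{\lambda(p)\log p}{\sqrt p}\sum_d\leg dpF\Big(\frac pP,\frac dX\Big),\qquad F(t,\xi):=\frac{V(t)}{\sqrt t}\,\widehat w\Big(\frac\xi t\Big).
\]
To separate the variables, fix a smooth function $V_0$ supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,2]$, and put
\[
V_\tau(t):=V_0(t)t^{i\tau},\qquad w_\tau(\xi):=\frac1{2\pi}\int_0^\infty F(t,\xi)t^{-i\tau}\frac{dt}t.
\]
Each $w_\tau$ is an even Schwartz function, and integration by parts shows that $\|w_\tau\|\ll\|V\|_{C^{A+2}}(1+|\tau|)^{-A-2}$. By Mellin inversion we obtain the duality formula
\begin{equation}\label{duality}
\frac{S_1(V,w;Y,P)}{\sqrt Y}=\int_\R\frac{S_1(V_\tau,w_\tau;X,P)}{\sqrt X}\,d\tau\qquad(P=XY).
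\end{equation}

Write $P=Y^{2v}$. Then $X=Y^{2v-1}$ and $\log P/(2\log X)=v^*$, which lies in $J$ when $v$ is close to $u$. For such $v$, Lemma \ref{uniform} and \eqref{duality} give
\[
S_1(V,w;Y,P)\ll\|V\|_{C^{A+2}}\,Y^{1/2+(2v-1)(\vartheta+1/2+\varepsilon)}.
\]
We insert this in \eqref{RS}, with $\widehat\phi$ supported in a small neighbourhood of $\pm u$. Shrinking the neighbourhood and letting $\varepsilon\to0$ and $\vartheta\to\vartheta(u^*)$ proves \eqref{oneside}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourth}]
Part (i) follows from Theorem \ref{second}. The hypothesis gives $\vartheta(u)=-\frac12$ for $\frac12<u<\sigma$, so by Theorem \ref{third} we have $\vartheta(u)=-\frac12$ for $u>\sigma^*$. A finite partition of unity on $\supp\widehat\phi$ then gives (ii).

For (iii) we assume only ECRH and that $\vartheta(u)<u-1$ on $(\frac12,\sigma)$. By Theorem \ref{third}, $\vartheta(u)<0$ for $u>\sigma^*$. Hence $R_1(\phi;X)=o(1)$ when $\widehat\phi$ is supported in $|u|>\sigma^*$. For such $\phi$, the only other terms of \eqref{explicit} which survive in the limit are the squares of primes, and \eqref{mertens} gives
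\begin{equation}\label{large}
\D_1(\phi;X)=\tfrac12\phi(0)+o(1).
\end{equation}

Now fix a test function $\phi\ge0$ with $\phi(0)=1$, and an even real function $\kappa\in C_c^\infty(\R)$ equal to $1$ on $[-\sigma^*-1,\sigma^*+1]$. For $A\ge1$, write
\[
\phi(Ax)=\phi_1(x)+\phi_2(x),\qquad\widehat\phi_1(u):=A^{-1}\widehat\phi(u/A)\kappa(u).
\]
Then $\phi_1(x)\ll A^{-1}(1+x^2)^{-1}$ uniformly in $A$. By Lemma \ref{zerocount}, \eqref{rescale} and the decay of $w$, we have $\D_1(\phi_1;X)\ll1/A$. Since \eqref{large} applies to $\phi_2$, we deduce that
\begin{equation}\label{atom}
\limsup_{X\to\infty}\D_1(\phi(A\,\cdot);X)\le\tfrac12+O(1/A).
\end{equation}

By the product formula for local root numbers, $\epsilon_d\sgn(d)$ depends only on the image of $d$ in $\prod_{p\mid2N}\Q_p^\times/(\Q_p^\times)^2$. Each of these classes has the same density among positive and among negative integers. The odd twists therefore have weighted density $\frac12$, and their forced zeros account for the term $\frac12$ in \eqref{atom}. All other zeros contribute nonnegatively. Taking $w\ge1$ on $[-1,1]$, we conclude that
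\begin{equation}\label{nosmall}
\#\Big\{d\in\mathcal E(X):\ |\gamma_d|\le\frac1{A\log X}\text{ for some }\gamma_d\Big\}\ll\Big(\frac1A+o(1)\Big)X.
\end{equation}
Note that $\#\mathcal E(X)\asymp X$.

Put $x=X^{1/\log\log\log X}$ and $\mathcal P(d):=\sum_{p\le x,\,p\nmid2N}\lambda(p)(\frac dp)p^{-1/2}$. We use two results of Radziwi\l\l\ and Soundararajan. First, $\mathcal P(d)/\sqrt{\log\log X}$ is asymptotically standard normal on $\mathcal E(X)$ \cite{RS1,RS2}. Second, if $|d|\ge x$ and $L(\frac12,E_d)\ne0$, then under ECRH we have \cite[Prop.\ 1]{RS2}
\[
\log L(\tfrac12,E_d)=\mathcal P(d)-\tfrac12\log\log x+O\bigg(\frac{\log|d|}{\log x}+\sum_{\gamma_d}\log\Big(1+\frac1{(\gamma_d\log x)^2}\Big)\bigg).
\]
For $d$ outside the set in \eqref{nosmall}, the error term is
\[
\ll A^2(\log\log\log X)^2\big(1+Z_d(\log X)\big).
\]
By Lemma \ref{zerocount}, this is $o(\sqrt{\log\log X})$ for all but $o(X)$ values of $d$. Letting $X\to\infty$ and then $A\to\infty$ completes the proof.
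\end{proof}

\appendix
\section{The ratios conjecture's prediction}\label{appendix}

We apply the recipe of \cite{CFZ} to \eqref{defB}, in the manner of \cite{HKS,Co}, and compare the outcome with Theorem \ref{main}. The recipe is conjectural, and nothing in this appendix is used in the proofs above. We take $N$ odd and square-free.

Because of the factor $\epsilon_d$, only the dual sum in the approximate functional equation contributes. Let $D$ be the discriminant of $\Q(\sqrt d)$. Replacing each Euler factor by its average and differentiating in the shift of the numerator, we are led to predict that $\B(X,P)$ is approximated by
\begin{equation}\label{swap}
\frac1{2\pi i}\int_{(\varepsilon)}\M V(z)P^z\cdot2X^{1-2z}\M w(1-2z)\Big(\frac{4\pi^2}N\Big)^z\frac{\Gamma(1-z)}{\Gamma(1+z)}\prod_pI_p(z)\,dz,
\end{equation}
where
\[
I_p(z):=\Big(1-\frac1p\Big)^{-1}\int\Big|\frac dD\Big|_p^{-2z}\frac{L_p(\frac12-z,E_d)}{L_p(\frac12+z,E_d)}\,d\mu_p(d).
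\]
Here $\mu_p$ is the Haar probability measure on $\Z_p$. The integral is over $\Z_p$ if $p\nmid N$, and over $\Z_p^\times$ if $p\mid N$.

Write $I_p(z)=L_p(1-2z,\mathrm{Sym}^2E)J_p(z)$, and interpret the product in \eqref{swap} as $L(1-2z,\mathrm{Sym}^2E)\prod_pJ_p(z)$. Summing over the valuation of $d$, we find that
\[
J_p(z)=\begin{cases}1+\dfrac{1-\lambda(p)^2}p+\dfrac1{p^{1+2z}}+\dfrac1{p^{2-2z}}&\text{if }p\nmid2N,\\[2ex] 1-p^{-2}&\text{if }p\mid N.\end{cases}
\]
The first expression is invariant under $z\mapsto\frac12-z$, which reflects the duality. At $p=2$ only half of the units give unramified twists. The function $J_2$ is entire, and $J_2(\frac12)$ is half the value given by the first expression.

In the strip $0<\Re z<\frac34$, the product of the $J_p(z)$ thus has a single pole, which comes from a factor $\zeta(2-2z)$. For $p\nmid2N$ we have $(1-\frac1p)J_p(\frac12)=L_p(1,\mathrm{Sym}^2E)^{-1}$, and so
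\[
\prod_pJ_p(z)\sim\frac{\varphi(N)}{2N}\cdot\frac1{(1-2z)L(1,\mathrm{Sym}^2E)}\qquad(z\to\tfrac12).
\]
The functional equation of the symmetric square gives
\[
L(0,\mathrm{Sym}^2E)=\frac N{2\pi^2}L(1,\mathrm{Sym}^2E).
\]
Moving the contour to $\Re z=\frac34-\varepsilon$, we conclude that \eqref{swap} equals
\[
\frac{\varphi(N)}{\pi\sqrt N}\,\M w(0)\,\M V(\tfrac12)\sqrt P+O\Big(X\Big(\frac P{X^2}\Big)^{3/4-\varepsilon}\Big).
\]
For $P=o(X^2)$ the error term is $o(\sqrt P)$, and the main term agrees with \eqref{maineq}.

\end{document}
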